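\documentclass[10pt,letterpaper]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathrm{F}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dRhat}{\widehat{\dR}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
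\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\Obar}{\overline{\Omega}}
\newcommand{\we}{\simeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{numberedproof}[theorem]{Proof}

\title{Nilpotence of the Gauss--Manin filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
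\maketitle

\begin{abstract}
\noindent
Antieau's Gauss--Manin filtration on derived de Rham cohomology is complete, but over a singular base it is infinite. We prove that in characteristic zero it is nilpotent over every nilpotent thickening of a finite type base, with explicit bounds independent of the family. The filtration on cohomology stops at the Krull dimension of the base, the transition maps vanish at a linear rate, and over a local complete intersection in a smooth affine $d$-fold the spectral sequence degenerates at $\E_{d+1}$. The first and third bounds are optimal and the second has the optimal order of growth. The same bounds hold in periodic cyclic homology.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $k\rightarrow R\rightarrow S$ be smooth maps of commutative rings. Katz and Oda~\cite{katz-oda} obtain the Gauss--Manin connection from the filtration of $\Omega^\bullet_{S/k}$ which counts the differentials coming from $R$. If $R$ has relative dimension $d$, then this filtration has $d+1$ steps. Whatever the family $S$ is, the spectral sequence has $d+1$ columns and stops at $\E_{d+1}$.

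A derived Katz--Oda filtration appears in work of Guo and Li~\cite[Const.~3.12, Lem.~3.13]{guo-li}. Antieau's main theorem~\cite[Thm.~1.1]{gm} gives, for arbitrary maps of derived commutative rings, a complete multiplicative filtration $\F^\star_\GM\dRhat_{S/k}$ with
$$\gr^n_\GM\dRhat_{S/k}\we\dRhat_{S/R}\widehat{\otimes}_R\Lambda^n\L_{R/k}[-n].$$
It also gives analogues for infinitesimal cohomology and, for connective rings, for Hochschild homology. Over a singular base the finiteness of the classical construction is lost. Already for $R=S=\bQ[x]/(x^2)$, every graded piece has cohomology in degree $0$. Completeness, which is the vanishing of $\lim_n\F^n_\GM$, yields only conditional convergence.

The goal of this paper is to show that in characteristic zero the finiteness survives up to homotopy. Let $k$ be a field of characteristic $0$. Say that a commutative $k$-algebra $R$ has {\em type $(d,\nu)$} if it has an ideal $\nfrak$ such that $\nfrak^\nu=0$ and $R/\nfrak$ is a quotient of a smooth $k$-algebra of dimension at most $d$. Thus, any algebra with $d$ generators has type $(d,1)$. The ideal $\nfrak$ need not be finitely generated.

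\begin{theorem}[Proof~\ref{proof:main}]\label{thm:main}
Let $R$ have type $(d,\nu)$, let $S$ be any derived commutative $R$-algebra, and write $\F^n=\F^n_\GM\dRhat_{S/k}$.
\begin{enumerate}
\item[{\em (a)}] If $\delta$ is the Krull dimension of $R$, then $\F^{\delta+1}\rightarrow\F^0$ is nullhomotopic.
\item[{\em (b)}] If $C=(d+1)^3\nu^2$, then $\F^{Cn}\rightarrow\F^n$ is nullhomotopic for all $n\geq 1$.
\item[{\em (c)}] If $\nu=1$ and $R$ is a local complete intersection, then $\F^{n+d}\rightarrow\F^n$ is nullhomotopic for all $n\geq 1$.
\item[{\em (d)}] If $\nu=1$, $S$ is connective, and $\pi_0S$ is generated by $e$ elements as an $R$-algebra, then $\F^{n+2d+e-j}\rightarrow\F^n$ is zero on $\H^j$ for all $n\geq 1$ and $j\leq d+e$.
\end{enumerate}
The nullhomotopies in {\em (a)}, {\em (b)}, and {\em (c)} can be chosen naturally in $S$.
\end{theorem}

Infinitesimal and de Rham cohomology agree over $\bQ$. So, for these bases, Theorem~\ref{thm:main} replaces completeness in parts (b) and (c) of~\cite[Thm.~1.1]{gm} by nilpotence with explicit constants. It concerns the underlying complexes; the nullhomotopies do not preserve the Hodge filtration. The long exact sequences of the filtration translate it as follows.

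\begin{corollary}\label{cor:ss}
For $R$ of type $(d,\nu)$ and any $S$, the Gauss--Manin spectral sequence converges strongly and its $\E_\infty$-page is concentrated in the columns $0,\ldots,\delta$. Moreover,
$$\H^*(\dRhat_{S/k})\cong\mathrm{im}\left(\H^*(\F^0/\F^{C(\delta+1)})\rightarrow\H^*(\F^0/\F^{\delta+1})\right).$$
In the situation of Theorem~\ref{thm:main}(c), the spectral sequence degenerates at $\E_{d+1}$.
\end{corollary}

In particular, a fixed finite number of terms of the Gauss--Manin complex computes the de Rham cohomology of every family over $R$. The filtration on Hochschild homology itself is not nilpotent in general, but it becomes so after the Tate construction, even for noncommutative families.

\begin{theorem}[Proof~\ref{proof:hp}]\label{thm:hp}
Let $R$ have type $(d,\nu)$ and let $\Cscr$ be an $R$-linear dg category such that $\HH(\Cscr/k)$ is bounded below. Parts {\em (a)}, {\em (b)}, and {\em (c)} of Theorem~\ref{thm:main} hold for the Gauss--Manin filtration on $\HP(\Cscr/k)$ of~\cite[Thm.~3.7]{gm}.
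\end{theorem}

Finally, we prove lower bounds.

\begin{theorem}[Section~\ref{sec:sharp}]\label{thm:sharp}
Keep the notation of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[{\em (a)}] Every nonzero $R$ has a localization $S$ for which $\F^\delta\rightarrow\F^0$ is nonzero on cohomology.
\item[{\em (b)}] For every $i\geq 1$, there is a finite-dimensional algebra $R=S$ of type $(0,12)$ for which $\F^{6i}\rightarrow\F^{5i}$ is nonzero on cohomology.
\item[{\em (c)}] For every $d\geq 1$, there is a hypersurface $R=S=k[x_1,\ldots,x_d]/(f)$ for which $\F^{n+d-1}\rightarrow\F^n$ is nonzero on cohomology for all large $n$. Its spectral sequence does not degenerate at $\E_d$.
\end{enumerate}
\end{theorem}

By (b), no function $n+o(n)$ depending only on the type can replace $Cn$ once $\nu\geq 12$. We do not determine the best constant $C$, nor the best rate for rings of type $(d,1)$. Example~\ref{ex:fail} shows that nilpotence can fail in characteristic $p$, when $k$ is not a field, and when no finiteness is imposed on $R$.

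The closest earlier results concern $S=R$, where the Gauss--Manin filtration is the Hodge filtration. Emmanouil~\cite{emmanouil} showed that the periodicity tower of the cyclic homology groups of a finite type algebra is eventually the sum of a constant tower and a pro-zero one. Goodwillie~\cite{goodwillie} proved a degreewise nilpotence statement for nilpotent ideals. For $S=R$, part (a) is essentially contained in the comparison of the derived Hodge filtration with that of Deligne and Du Bois; see~\cite{bhatt,dubois}. He and Wang~\cite{he-wang} relate degeneration at $\E_2$ for projective curves to quasihomogeneity of their singularities. Part (c) is a de Rham counterpart of the theorem of Brian\c{c}on and Skoda~\cite{briancon-skoda} that the $d$th power of a singular germ in $d$ variables lies in its Jacobian ideal.

To treat all $S$ at once, we construct nullhomotopies which are linear over the de Rham complex of a smooth ambient space and which shift the Hodge filtration by a finite amount. After resolving singularities, such homotopies exist with supports at each point of a divisor. The divisor has dimension $d-1$, so gluing multiplies the local loss by $d$.

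\paragraph{Outline.} Section~\ref{sec:negligible} introduces negligible modules. We produce them from split nilpotent extensions in Section~\ref{sec:split} and from normal crossings divisors in Section~\ref{sec:nc}. Theorems~\ref{thm:main},~\ref{thm:hp}, and~\ref{thm:sharp} are proved in Sections~\ref{sec:gm},~\ref{sec:hp}, and~\ref{sec:sharp}.

\paragraph{Notation.} From now on $k$ is a field of characteristic $0$, so derived commutative $k$-algebras can be modeled by cdgas. We write $A(K)=\F^\star_\H\dRhat_{K/k}$, and $\Omega_P=A(P)$ if $P$ is smooth. If $K$ is a connective cdga which is semi-free over a smooth algebra, then $A(K)$ is the completion of $\Omega^\bullet_{K/k}$. Tensor products are derived, tensor products of complete filtered objects are completed, and $\Hom$ denotes a mapping spectrum. We use the following facts from~\cite{gm}. Hodge-filtered de Rham cohomology, completed or not, takes pushouts to tensor products~\cite[Thm.~2.8]{gm}. For $K\rightarrow K'$, there is the collapse formula $A(K')\otimes_{A(K)}K\we\F^\star_\H\dRhat_{K'/K}$ of~\cite[Prop.~2.7]{gm}.

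\section{Negligible modules}\label{sec:negligible}

The {\em weights} of a complete filtered object $N$ are the integers $j$ with $\gr^jN\neq 0$. Let $B$ be a complete filtered commutative $k$-algebra with nonnegative weights, and let $\Mscr(B)$ be the $\infty$-category of complete filtered $B$-modules whose weights are bounded below. For $N\in\Mscr(B)$, the underlying object is $|N|=\F^jN$ for $j\ll 0$. There is a cofiber sequence
$$N^{\geq n}\rightarrow N\rightarrow N^{<n},\qquad\F^jN^{\geq n}=\F^{\max(j,n)}N.$$
In these terms, the filtration of~\cite[Lem.~4.11, Thm.~4.12]{gm} is
\begin{equation}\label{eq:gm}
\F^n_\GM\dRhat_{S/k}\we|A(R)^{\geq n}\otimes_{A(R)}A(S)|.
\end{equation}

Define $N(c)$ by $\F^jN(c)=\F^{j-c}N$. The structure maps of the filtration give a natural map $t\colon N\rightarrow N(1)$. We say that $t^c$ {\em kills} a map $N\rightarrow N'$ if the composite $N\rightarrow N'(c)$ is nullhomotopic, and that it kills $N$ if it kills the identity. We recall two standard facts. First,
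\begin{equation}\label{eq:orthogonal}
\Hom_B(N,N')\we 0\quad\text{if $N$ has weights $\geq n$ and $N'$ has weights $<n$.}
\end{equation}
Second, a module whose only weight is $j$ has the form $\ins^jL$ for a $\gr^0B$-module $L$, and
\begin{equation}\label{eq:ins}
\Hom_B(N,\ins^jL)\we\Hom_{\gr^0B}\left(|(N\otimes_B\gr^0B)^{<j+1}|,L\right).
\end{equation}

\begin{definition}[Negligible modules]
Let $\varphi$ be a function on the positive integers with $\varphi(n)\geq n$. A module $N\in\Mscr(B)$ is {\em $\varphi$-negligible} if its weights are nonnegative and, for every $n\geq 1$, some power of $t$ kills the projection $N^{<\varphi(n)}\rightarrow N^{<n}$.
\end{definition}

This property is preserved by enlarging $\varphi$ and by restriction of scalars.

\begin{lemma}\label{lem:formal}
Let $N\in\Mscr(B)$ have nonnegative weights.
\begin{enumerate}
\item[{\em (a)}] If $t^c$ kills $N\rightarrow N^{<n}$, then it kills $N^{<n+c}\rightarrow N^{<n}$. In particular, if $t^c$ kills $N$, then $N$ is $(n+c)$-negligible.
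\item[{\em (b)}] If $N'\rightarrow N\rightarrow N''$ is a fiber sequence, $N'$ is $\varphi'$-negligible, and $N''$ is $\varphi''$-negligible, then $N$ is $(\varphi''\circ\varphi')$-negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:orthogonal}, since $N^{<n}(c)$ has weights $<n+c$. For (b), put $m=\varphi'(n)$. After composition with some $t^c$, the projection $N^{<\varphi''(m)}\rightarrow N^{<m}$ lifts to $(N')^{<m}(c)$. A further power of $t$ kills $(N')^{<m}\rightarrow(N')^{<n}$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $\Phi$ be an exact functor from $\Mscr(B)$ to a stable $\infty$-category with sequential limits, and suppose that $\Phi$ inverts $t$. If $N$ is $\varphi$-negligible and $\lim_n\Phi(N^{\geq n})\we 0$, then $\Phi(N)\we 0$ and $\Phi(N^{\geq\varphi(n)})\rightarrow\Phi(N^{\geq n})$ is nullhomotopic for all $n\geq 1$.
\end{lemma}

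\begin{proof}
The maps $\Phi(N^{<\varphi(n)})\rightarrow\Phi(N^{<n})$ are nullhomotopic. Thus, $\Phi(N)\we\lim_n\Phi(N^{<n})\we 0$. The tower $\Phi(N^{\geq n})$ is therefore equivalent to the tower $\Phi(N^{<n})[-1]$.
\end{proof}

\begin{example}\label{ex:phi}
For $M\in\Mscr(B)$, the functor $\Phi(N)=|N\otimes_BM|$ inverts $t$. The lowest weight of $N^{\geq n}\otimes_BM$ tends to infinity with $n$, so completeness gives $\lim_n\Phi(N^{\geq n})\we 0$ for every $N$. Letting $\Phi$ take values in functors of $M$ makes the nullhomotopies of Lemma~\ref{lem:realize} natural in $M$.
\end{example}

\begin{construction}[Euler homotopies]\label{const:euler}
Let $K$ be a semi-free cdga with an auxiliary grading, the {\em Euler degree}, which is preserved by the differential. Contraction with the Euler derivation is a derivation $\iota$ of $\Omega^\bullet_{K/k}$ which sends $\F^{j+1}$ to $\F^j$. By Cartan's formula, its commutator with the total differential is multiplication by $w$ in Euler degree $w$. So, $\iota/w$ is a nullhomotopy of $t$ on the summands with $w\neq 0$. This works equally over a base ring placed in Euler degree $0$. For example, if $\Lambda$ is an exterior algebra on generators of homological degree $1$, then $t$ kills the cofiber of $k\rightarrow A(\Lambda)$.
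\end{construction}

\begin{example}[Adic models]\label{ex:adic}
Let $I$ be an ideal in a smooth algebra $P$. Let $\Omega_{P,I}$ be the completion of $\Omega^\bullet_{P/k}$ for the filtration $\F^n\Omega^i=I^{n-i}\Omega^i$, where $I^m=P$ for $m\leq 0$. Its $\gr^0$ is $P/I$. The universal property~\cite[Prop.~2.1]{gm} gives a map of filtered $\Omega_P$-algebras $A(P/I)\rightarrow\Omega_{P,I}$, unique up to contractible choice and hence natural in $(P,I)$. If $I$ is generated by a nonzerodivisor $f$, this map is an equivalence. Indeed, in the model $P[\xi]$ with $\partial\xi=f$, it is given by $\xi\mapsto 0$ and $\d\xi\mapsto-f$, which is a quasi-isomorphism on graded pieces.
\end{example}

\section{Split nilpotent extensions}\label{sec:split}

Let $K$ be a connective $k$-algebra and let $K\rightarrow\Kbar$ be a map to an ordinary commutative ring which has a section as a map of $k$-algebras. Assume that $\pi_iK=0$ for $i>h$ and that the $\nu$th power of $\ker(\pi_0K\rightarrow\Kbar)$ is zero. Set $q=(h+1)\nu$. Let $G^\star=\F^\star_\H\dR_{\Kbar/K}$, without completion; the Poincar\'e lemma~\cite[Prop.~9.6]{crystallization} says that $G^0\we K$.

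The induction in the next proof is borrowed from the theory of Adams towers; compare Ginsburg~\cite{ginsburg} and Christensen~\cite{christensen}.

\begin{lemma}\label{lem:ghost}
For every $j\geq 0$, the map of $K$-modules $G^{j+q}\rightarrow G^j$ is nullhomotopic.
\end{lemma}

\begin{proof}
The section makes $K$ an augmented $\Kbar$-algebra. By the multiplicative HKR theorem in characteristic zero~\cite{toen-vezzosi},
$$\Kbar\otimes_K\Kbar\we\HH(K/\Kbar)\otimes_K\Kbar\we\Sym_{\Kbar}(V),\qquad V=\L_{K/\Kbar}\otimes_K\Kbar[1].$$
Hence, $G^\star\otimes_K\Kbar$ is the Hodge-filtered de Rham cohomology of $\Sym_{\Kbar}(V)$ over $\Kbar$. Placing $V$ in Euler degree $1$, we find that $G^{j+1}\otimes_K\Kbar\rightarrow G^j\otimes_K\Kbar$ is $\Kbar$-linearly nullhomotopic for $j\geq 0$. By adjunction,
\begin{itemize}
\item[$(*)$] every $K$-linear map from $G^j$ to a $\Kbar$-module is nullhomotopic on $G^{j+1}$.
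\end{itemize}

The Postnikov tower and the powers of the kernel filter the $K$-module $K$ with $q$ layers, each of which is a $\Kbar$-module. Applying $(*)$ once for each layer shows that $G^q\rightarrow G^0\we K$ is nullhomotopic. Suppose now that $G^{j+q}\rightarrow G^j$ is nullhomotopic. Then, $G^{j+q}\rightarrow G^{j+1}$ factors through the $\Kbar$-module $\gr^jG[-1]$. By $(*)$, it is nullhomotopic on $G^{j+q+1}$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $J=\fib(A(K)\rightarrow A(\Kbar))$. If the weights of $N\in\Mscr(A(K))$ lie in a set of $n$ consecutive integers, then $t^{qn}$ kills every map $J\rightarrow N$. In particular, $J$ is $(q+1)n$-negligible.
\end{proposition}

\begin{proof}
By the collapse formula, $J\otimes_{A(K)}K$ is the fiber of the map from $\ins^0K$ to the completion of $G^\star$. Thus,~\eqref{eq:ins} gives
$$\Hom_{A(K)}(J,\ins^jL)\we\Hom_K(\fib(K\rightarrow G^0/G^{j+1}),L)\we\Hom_K(G^{j+1},L)$$
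for $j\geq 0$, while the left side vanishes for $j<0$. Under this equivalence, $t$ is restriction along $G^{j+2}\rightarrow G^{j+1}$. So, the case $n=1$ is Lemma~\ref{lem:ghost}, and the general case follows by induction on $n$. The last claim follows from Lemma~\ref{lem:formal}(a).
\end{proof}

As a first consequence, the tensor product in~\eqref{eq:gm} can be taken over a smooth ambient space.

\begin{corollary}\label{cor:ambient}
Let $P\rightarrow R$ be a map of commutative $k$-algebras with $P$ smooth, and suppose that it is surjective modulo a nilpotent ideal $\nfrak\subseteq R$. For $N,M\in\Mscr(A(R))$, the natural map $|N\otimes_{\Omega_P}M|\rightarrow|N\otimes_{A(R)}M|$ is an equivalence.
\end{corollary}

\begin{proof}
Take $K=R\otimes_PR$ and $\Kbar=R$. The multiplication map has a section, and $K$ is bounded because $P$ has finite global dimension. The kernel on $\pi_0$ is generated by the elements $r\otimes 1-1\otimes r$ with $r\in\nfrak$, so it is nilpotent. As $A(K)\we A(R)\otimes_{\Omega_P}A(R)$, the fiber of the map in question is $|J\otimes_{A(K)}(N\otimes_{\Omega_P}M)|$. It vanishes by Proposition~\ref{prop:split}, Lemma~\ref{lem:realize}, and Example~\ref{ex:phi}.
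\end{proof}

\section{Normal crossings}\label{sec:nc}

Let $Y$ be a smooth separated variety of dimension $d\geq 1$. Let $E\subseteq Y$ be an effective divisor whose support $D=\bigcup_iD_i$ has strict normal crossings.

Write $\Mscr(Y)$ for the limit of the $\infty$-categories $\Mscr(\Omega_{\Oscr(U)})$ over the affine opens $U\subseteq Y$. Its objects are Zariski sheaves of complete filtered $\Omega^\bullet_Y$-modules with quasi-coherent graded pieces. Negligibility is defined as before and Lemma~\ref{lem:formal} still holds. A quasi-coherent derived $\Oscr_Y$-algebra $\Kscr$ gives an algebra $A(\Kscr)$ in $\Mscr(Y)$. For a nonempty set $\sigma$ of indices, let $D_\sigma=\bigcap_{i\in\sigma}D_i$, and put
$$\Omega_D=\lim_\sigma A(\Oscr_{D_\sigma})=\mathrm{Tot}\Big(\bigoplus_i\Omega^\bullet_{D_i}\rightarrow\bigoplus_{i<j}\Omega^\bullet_{D_i\cap D_j}\rightarrow\cdots\Big).$$
This algebra has weights $<d$ and receives a map from $A(\Oscr_E)$.

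For $N,N'\in\Mscr(Y)$, the presheaf $U\mapsto\Hom_U(N,N')$ is a sheaf. If $U$ is affine and $T\subseteq Y$ is closed, its sections with support in $T$ are
\begin{equation}\label{eq:support}
\Hom_{\Omega_{\Oscr(U)}}(N(U),\Gamma_T(U,N')).
\end{equation}
The weights of $\Gamma_T(U,N')$ are among those of $N'$, and its graded pieces are supported on $T$. The same holds for modules over an algebra in $\Mscr(Y)$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $H_0\rightarrow\cdots\rightarrow H_d$ be maps of presheaves of spectra on $Y$ which satisfy Mayer--Vietoris and vanish on opens disjoint from $E$. Suppose that for each $i<d$ and each irreducible closed $T\subseteq E$, the generic point of $T$ has arbitrarily small open neighborhoods $U$ such that $\Gamma_T(U,H_i)\rightarrow\Gamma_T(U,H_{i+1})$ is zero on homotopy groups. Then, $H_0(Y)\rightarrow H_d(Y)$ is zero on homotopy groups.
\end{lemma}

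\begin{proof}
Suppose that a class in $\pi_*H_i(Y)$ lifts to a class with support in a closed set $T\subseteq E$ of dimension at most $r$. Around each generic point of $T$, choose a neighborhood as in the statement which misses the other components of $T$. Let $U$ be the union of these neighborhoods. By excision, the lift maps to zero in $\pi_*\Gamma_T(U,H_{i+1})$. Its image in $H_{i+1}$ therefore lifts to a class with support in $T\setminus U$, which has dimension less than $r$. We start with $T=E$, of dimension $d-1$, and reach the empty set after $d$ steps.
\end{proof}

The next lemma is a form of Kashiwara's equivalence for $D$-modules. Let $Q=k[x_1,\ldots,x_d]$ and $\Qbar=Q/(x_1,\ldots,x_s)$, with de Rham algebras $\Omega$ and $\Obar$. For $N,N'\in\Mscr(\Omega)$, write
$$[N,N']=\colim_c\Hom_\Omega(N,N'(c)),$$
the colimit being taken along $t$.

\begin{lemma}\label{lem:kashiwara}
Suppose that each $\gr^jN$ is perfect over $Q$, and that $N'$ has finitely many weights and graded pieces supported on $\Spec\Qbar$. Then, $[N\otimes_\Omega\Obar,N']\rightarrow[N,N']$ is an equivalence.
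\end{lemma}

\begin{proof}
Both sides are exact in $N'$ and unchanged by $N'\mapsto N'(1)$, so we can assume $N'=\ins^0L$. The normalized bar construction over $\gr^*\Omega$ is finite in each weight. Hence, $N\otimes_\Omega Q$ and $N\otimes_\Omega\Obar\otimes_\Omega Q$ have perfect graded pieces. By~\eqref{eq:ins}, both sides preserve colimits in $L$. The complexes supported on $\Spec\Qbar$ are generated under shifts and colimits by $\Qbar$, so we can assume $L=\Qbar$.

Now, $N'$ is an $\Obar$-module. By adjunction, our map is obtained by applying $\colim_c\Hom_{\Obar}(N\otimes_\Omega-,N'(c))$ to the unit map $\Obar\rightarrow\Obar\otimes_\Omega\Obar$ of the right factor. We have $\Qbar\otimes_Q\Qbar\we\Lambda\otimes_k\Qbar$ as $\Qbar$-algebras, where $\Lambda$ is exterior on $s$ generators of degree $1$. So, $t$ kills the cofiber of the unit map as an $\Obar$-module, by Construction~\ref{const:euler}.
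\end{proof}

\begin{proposition}\label{prop:koszul}
Let $\Kscr$ be a quasi-coherent derived $\Oscr_Y$-algebra with $\pi_0\Kscr=\Oscr_E$ which is locally the Koszul algebra on a finite sequence of functions. Then, $Z=\fib(A(\Kscr)\rightarrow\Omega_D)$ is $(n+d)$-negligible.
\end{proposition}

\begin{proof}
Fix $n$ and let $H_i(U)=\colim_c\Hom_U(Z^{<n+i},Z^{<n}(c))$. We must show that the class of the identity in $\pi_0H_0(Y)$ dies in $\pi_0H_d(Y)$. It suffices to verify the hypothesis of Lemma~\ref{lem:glue}.

Let $T\subseteq E$ be irreducible and closed, and let $D_1,\ldots,D_s$ be the components containing it. On a small affine neighborhood $U$ of its generic point, there are \'etale coordinates $x_1,\ldots,x_d$ such that $D_i$ is cut out by $x_i$ for $i\leq s$ and $E$ is cut out by $x^a=x_1^{a_1}\cdots x_s^{a_s}$, with all $a_i>0$. The functions defining $\Kscr$ generate the ideal $(x^a)$. After shrinking $U$, one of them generates it, and an invertible linear substitution turns the sequence into $(x^a,0,\ldots,0)$. Thus, $Z(U)$ is the \'etale base change of the module $Z_0\in\Mscr(\Omega)$ defined in the same way from the cdga
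$$Q[\xi_1,\ldots,\xi_r],\qquad\partial\xi_1=x^a,\quad\partial\xi_2=\cdots=\partial\xi_r=0.$$
The graded pieces of $Z_0$ are perfect over $Q$, and \'etale base change commutes with truncation of weights. By~\eqref{eq:support} and Lemma~\ref{lem:kashiwara},
$$\Gamma_T(U,H_i)\we[Z_0^{<n+i}\otimes_\Omega\Obar,\Gamma_T(U,Z^{<n})].$$
It remains to prove that, for every $m$, $t$ kills the map of $\Obar$-modules
\begin{equation}\label{eq:transition}
Z_0^{<m+1}\otimes_\Omega\Obar\rightarrow Z_0^{<m}\otimes_\Omega\Obar.
\end{equation}
Let $\Omega'$ be the de Rham algebra of $k[x_{s+1},\ldots,x_d]$. As $\Omega'\rightarrow\Obar$ is an equivalence, an $\Omega'$-linear nullhomotopy is enough.

Model $Z_0$ by the mapping fiber of the map from the de Rham complex of $Q[\xi_1,\ldots,\xi_r]$ to the total complex defining $\Omega_D$. Model $\Obar$ by the de Rham complex of $Q[\eta_1,\ldots,\eta_s]$ with $\partial\eta_i=x_i$, which is semi-free over $\Omega$. Give $x_{s+1},\ldots,x_d$ Euler degree $0$, give $\xi_1$ Euler degree $\sum a_i$, and give all other generators Euler degree $1$. The contraction $\iota$ acts on both models, satisfies the Leibniz rule over $\Omega$, and is $\Omega'$-linear. Since $\iota(\F^{m+1}Z_0)\subseteq\F^mZ_0$, it induces an operator from the source of~\eqref{eq:transition} to the target, lowering the filtration by at most one. In Euler degree $w>0$, the operator $\iota/w$ is the required nullhomotopy. In Euler degree $0$, the model of $\Obar$ is $\Omega'$ and that of $Z_0$ is the tensor product of $\Omega'$ with the augmented cochain complex of an $(s-1)$-simplex. So, that summand is filtered acyclic.
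\end{proof}

\begin{proposition}\label{prop:thick}
Let $P$ be smooth of dimension $d$ and let $R$ be a commutative $P$-algebra with an ideal $\nfrak$ such that $\nfrak^\nu=0$ and $R/\nfrak=P/I$. Let $Y\rightarrow\Spec P$ be a morphism with $I\Oscr_Y=\Oscr_Y(-E)$. Then, the fiber of $A(R\otimes_P\Oscr_Y)\rightarrow\Omega_D$ is $Cn$-negligible for $C=(d+1)^3\nu^2$.
\end{proposition}

\begin{proof}
Factor the map as
$$A(R\otimes_P\Oscr_Y)\rightarrow A(R\otimes_P\Oscr_{\nu E})\rightarrow A(R\otimes_P\Oscr_E)\rightarrow A(\Oscr_E)\rightarrow\Omega_D,$$
and let $Z_1,\ldots,Z_4$ be the successive fibers. As $I^\nu$ maps to zero in $R$, they all vanish away from $E$.

If $g$ is an equation for $E$ on an affine open $U$, then $g^\nu$ is zero in $\pi_0(R\otimes_P\Oscr(U))$. Hence, $R\otimes_P\Oscr_{\nu E}(U)$ is exterior over $R\otimes_P\Oscr(U)$ on one generator of degree $1$, and $t$ kills $Z_1(U)$ by Construction~\ref{const:euler}. Lemma~\ref{lem:glue}, with $H_i=\Hom(Z_1,Z_1(i))$, shows that $t^d$ kills $Z_1$. So, $Z_1$ is $(n+d)$-negligible.

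For $Z_2$, choose a semi-free resolution $P[v_\alpha]$ of $R$ and let $M=\Omega^\bullet_Y[v_\alpha,\d v_\alpha]$ be the de Rham complex of its pullback to $Y$. By Example~\ref{ex:adic}, $A(R\otimes_P\Oscr_{aE})\we A(R\otimes_P\Oscr_Y)\otimes_{\Omega^\bullet_Y}A(\Oscr_{aE})$ is the completion of $M$ for the filtration $\F^\star_a$ defined as follows: a form of Hodge weight $m$ lies in $\F^n_a$ if it is locally divisible by $g^{a\max(n-m,0)}$. The map with fiber $Z_2$ is induced by the identity of $M$. Therefore, $Z_2^{<n}$ is the mapping fiber of $M/\F^n_\nu\rightarrow M/\F^n_1$. The inclusion $\F^{\nu n}_1\subseteq\F^n_\nu$ gives maps of dg $\Omega^\bullet_Y$-modules
$$M/\F^{\nu n}_\nu\rightarrow M/\F^{\nu n}_1\rightarrow M/\F^n_\nu\rightarrow M/\F^n_1.$$
The middle one provides an $\Omega^\bullet_Y$-linear nullhomotopy of $Z_2^{<\nu n}\rightarrow Z_2^{<n}$. It is filtered after composition with $t^{\nu n}$, because $\F^{\nu n}$ of the source is zero and $\F^0$ of the target is everything. So, $Z_2$ is $\nu n$-negligible.

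On every affine open, $R\otimes_P\Oscr_E\rightarrow\Oscr_E$ has a section and its kernel on $\pi_0$ is generated by $\nfrak$. Its source has no homotopy above degree $d$, the global dimension of $P$. Thus, Proposition~\ref{prop:split} applies with $q=(d+1)\nu$. By~\eqref{eq:support}, it verifies the hypothesis of Lemma~\ref{lem:glue} for
$$H_i=\Hom_{A(R\otimes_P\Oscr_E)}(Z_3,Z_3^{<n}(iqn)).$$
It follows that $t^{dqn}$ kills $Z_3\rightarrow Z_3^{<n}$. So, $Z_3$ is $(dq+1)n$-negligible.

Finally, $Z_4$ is $(n+d)$-negligible by Proposition~\ref{prop:koszul}. We conclude by Lemma~\ref{lem:formal}(b), as
$$(d(d+1)\nu+1)\,\nu\,(n+d)+d\leq(d+1)^3\nu^2n$$
for $n\geq 1$.
\end{proof}

\section{The Gauss--Manin filtration}\label{sec:gm}

We need two facts about the cdh topology on schemes of finite type over $k$. If $W$ is smooth, then $\RG_\cdh(W,\Omega^p)\we\RG(W,\Omega^p)$ by~\cite[Cor.~2.5]{chw}. For any $W$, it follows by resolution of singularities and induction on the dimension that $\RG_\cdh(W,\Omega^p)\we 0$ for $p>\dim W$.

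For smooth $W$, write $\Omega(W)$ for the filtered algebra $\RG(W,\Omega^\bullet_W)$. The following is the usual blow-up formula~\cite[Chap.~IV]{gros}, with attention paid to the module structure.

\begin{lemma}\label{lem:retract}
If $Y\rightarrow W$ is a composite of blow-ups of smooth varieties along smooth centers, then $\Omega(W)\rightarrow\Omega(Y)$ has a filtered $\Omega(W)$-linear retraction.
\end{lemma}

\begin{proof}
It is enough to treat one blow-up, with connected center $V$ of codimension $c$ and exceptional divisor $G$. The residue sequence of $\Omega^\bullet_Y(\log G)$ is an exact sequence of filtered dg $\Omega^\bullet_Y$-modules. Its boundary is the Gysin map $\Omega(G)(1)[-2]\rightarrow\Omega(Y)$. Let $\lambda\in\H^2(\F^1\Omega(G))$ be the first Chern class of $\Oscr_G(1)$. Pullback to $G$, multiplication by $\lambda^{j-1}$, and the Gysin map together define an $\Omega(W)$-linear map
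$$\gamma\colon\bigoplus_{j=1}^{c-1}\Omega(V)(j)[-2j]\rightarrow\Omega(Y).$$
By cdh descent, restriction to $G$ identifies the cofibers of $\Omega(W)\rightarrow\Omega(Y)$ and $\Omega(V)\rightarrow\Omega(G)$. On Hodge cohomology, the restriction of the Gysin map to $G$ is multiplication by $\pm\lambda$. The projective bundle formula now shows that $\gamma$ induces an equivalence onto this cofiber. So, the cofiber sequence splits.
\end{proof}

\begin{numberedproof}[Proof of Theorem~\ref{thm:main}]\label{proof:main}
Write $R/\nfrak=P/I$ with $P$ smooth, and lift the quotient map to $P\rightarrow R$. A product decomposition of $P$ decomposes $R$, $S$, and the filtration. After passing to a factor and adding polynomial variables, we can assume that $R\neq 0$ and that $P$ is a domain of dimension exactly $d$. For $N\in\Mscr(\Omega_P)$, let $\Phi(N)=|N\otimes_{\Omega_P}A(S)|$. By~\eqref{eq:gm} and Corollary~\ref{cor:ambient}, there is an equivalence of towers
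$$\F^n\we\Phi(A(R)^{\geq n}).$$
Naturality in $S$ will follow from Example~\ref{ex:phi}.

Suppose first that $I=0$, so that $\delta=d$. If $\nu=1$, then $\F^m\we 0$ for $m>d$ and all four claims hold. If $\nu\geq 2$, then $J=\fib(A(R)\rightarrow\Omega_P)$ is $(\nu+1)n$-negligible by Proposition~\ref{prop:split}, and $A(R)^{\geq m}\we J^{\geq m}$ for $m>d$. Lemma~\ref{lem:realize} gives (a) and (b), since $C\geq\max(\nu+1,d+1)$.

Assume from now on that $I\neq 0$. By Hironaka's principalization theorem~\cite[Thm.~3.21]{kollar}, there is a composite $Y\rightarrow\Spec P$ of blow-ups along smooth centers with $I\Oscr_Y=\Oscr_Y(-E)$ for a divisor $E$ as in Section~\ref{sec:nc}. Let $R'$ be either $R$ or, if $\nu=1$, the Koszul algebra $R_1$ on a finite set of generators of $I$. By Lemma~\ref{lem:retract}, $A(R')$ is an $\Omega_P$-linear retract of
$$N=A(R')\otimes_{\Omega_P}\Omega(Y)\we\RG(Y,A(R'\otimes_P\Oscr_Y)).$$
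Let $Z$ be the fiber of $N\rightarrow\RG(Y,\Omega_D)$. Global sections are computed by a finite \v{C}ech limit and preserve negligibility. So, $Z$ is $\varphi$-negligible in the following cases:
\begin{itemize}
\item $R'=R$ and $\varphi(n)=Cn$, by Proposition~\ref{prop:thick};
\item $R'=R_1$ and $\varphi(n)=n+d$, by Proposition~\ref{prop:koszul};
\item $R'=R$ is as in (c) and $\varphi(n)=n+d$, by Proposition~\ref{prop:koszul}, since $I$ is then locally generated by a regular sequence.
\end{itemize}
As $\Omega_D$ has weights $<d\leq\varphi(n)$, the map $N^{\geq\varphi(n)}\rightarrow N^{\geq n}$ factors through $Z^{\geq\varphi(n)}\rightarrow Z^{\geq n}$. Lemma~\ref{lem:realize} and the retraction show that
\begin{equation}\label{eq:rate}
\Phi(A(R')^{\geq\varphi(n)})\rightarrow\Phi(A(R')^{\geq n})\quad\text{is nullhomotopic for $n\geq 1$.}
\end{equation}
This proves (b) and (c).

For (a), take $R'=R$. Since $\Phi(Z)\we 0$, the map $\Phi(A(R))\rightarrow\Phi(\RG(Y,\Omega_D))$ has a retraction. It is thus enough to see that $A(R)^{\geq\delta+1}\rightarrow\RG(Y,\Omega_D)$ is nullhomotopic over $\Omega_P$. Each $D_\sigma$ is smooth and maps to $X=\Spec R/\nfrak$. Hence, the map of filtered algebras $A(R)\rightarrow\RG(Y,\Omega_D)=\lim_\sigma\Omega(D_\sigma)$ factors through the Du Bois complex $\RG_\cdh(X,\Omega^\bullet/\Omega^{>d})$. The latter has weights at most $\delta$, and we conclude by~\eqref{eq:orthogonal}.

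For (d), extend $R_1$ to a semi-free resolution $R_1[v_\alpha]$ of $R$, where each $v_\alpha$ has homological degree $|v_\alpha|\geq 2$. In the de Rham complex of this resolution, assign the {\em level} $|v_\alpha|-1$ to $v_\alpha$ and $\d v_\alpha$, and the level $0$ to the forms on $R_1$. Every monomial in $\partial v_\alpha$ has degree $|v_\alpha|-1$ and contains a generator of positive degree, so it has level at most $|v_\alpha|-2$. It follows that the forms of level at most $w$ define a filtered $\Omega_P$-submodule $A_w\subseteq A(R)$, with $A_0=A(R_1)$ and
$$A_w/A_{w-1}\we A(R_1)\otimes_kV_w.$$
Here, $V_w$ is the level $w$ part of the de Rham complex of $k[v_\alpha]$ with zero internal differential. For $w\geq 1$, Construction~\ref{const:euler} shows that $t$ kills $V_w$, so $A_w/A_{w-1}$ is $(n+1)$-negligible. Together with~\eqref{eq:rate} for $R_1$, this implies that
$$\Phi(A_w^{\geq n+d+w})\rightarrow\Phi(A_w^{\geq n})$$
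is zero on cohomology for $n\geq 1$. Take $w=d+e-j$. To finish, we show that $\H^j\Phi(A_w^{\geq m})\rightarrow\H^j(\F^m)$ is surjective for every $m$.

There is a map $S^e\rightarrow\L_{S/P}$ with $1$-connective cofiber. Since $\Lambda^a(S^e)=0$ for $a>e$, each $\gr^b_\H\dRhat_{S/P}\we\Sym^b(\L_{S/P}[-1])$ is $(-e)$-connective. A form of level greater than $w$ has homological degree at least $w+1-d$. So, the graded pieces of $L=(A(R)/A_w)^{\geq m}$ are $(w+1-d)$-connective. By the collapse formula, each graded piece of $L\otimes_{\Omega_P}A(S)$ is a finite extension of objects $\gr^aL\otimes_P\gr^b_\H\dRhat_{S/P}$, and these are $(1-j)$-connective. The Milnor sequence shows that $\Phi(L)$ is $(1-j)$-connective as well. Thus, $\H^j\Phi(L)=0$, as required.\qed
\end{numberedproof}

\begin{remark}
In (a), (b), and (c), one can replace $A(S)$ by any object of $\Mscr(A(R))$. Taking $\F^\star_\H\dRhat_{S/k'}$, we obtain the same bounds for the Gauss--Manin filtration of $k'\rightarrow R\otimes_kk'\rightarrow S$, where $k'$ is any derived commutative $k$-algebra.
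\end{remark}

\section{Periodic cyclic homology}\label{sec:hp}

For an $R$-linear dg category $\Cscr$, the filtration of~\cite[Thm.~3.7]{gm} is
$$\F^n\HP(\Cscr/k)=\left(\F^n_{\mathrm{HKR}}\HH(R/k)\otimes_{\HH(R/k)}\HH(\Cscr/k)\right)^{\mathrm{t}\bT}.$$
We use the comparison between mixed complexes and circle actions in characteristic zero~\cite{raksit,toen-vezzosi} in the following form. There is a colimit-preserving symmetric monoidal functor $\tau$ from complete filtered $k$-modules to $k$-modules with $\bT$-action, given by $\tau N=\bigoplus_j\gr^jN[2j]$ with the boundary maps as mixed differential. For connective $K$, there is a natural multiplicative equivalence $\tau A(K)\we\HH(K/k)$ which carries $\tau(A(K)^{\geq n})$ to $\F^n_{\mathrm{HKR}}\HH(K/k)$.

\begin{numberedproof}[Proof of Theorem~\ref{thm:hp}]\label{proof:hp}
Let $K$ be connective and let $M$ be a bounded below $\bT$-equivariant $\HH(K/k)$-module. On $\Mscr(A(K))$, consider the exact functor
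$$\Phi_M(N)=(\tau N\otimes_{\HH(K/k)}M)^{\mathrm{t}\bT}.$$
The cofiber of $t\colon k\rightarrow k(1)$ is sent by $\tau$ to a shift of the free module $k[\bT]$. The Tate construction vanishes on induced modules, so $\Phi_M$ inverts $t$.

Suppose that there is a constant $c$ such that $\gr^jN$ is $(-j-c)$-connective for all $j$. Then, the connectivity of $\tau(N^{\geq n})\otimes_{\HH(K/k)}M$ tends to infinity with $n$. The limits of its homotopy orbits and of its homotopy fixed points both vanish, so $\lim_n\Phi_M(N^{\geq n})\we 0$. This condition on $N$ holds for every finite limit of de Rham algebras of connective rings. Hence, Lemma~\ref{lem:realize} applies to $\Phi_M$ and the modules $J$ and $Z$ of Corollary~\ref{cor:ambient} and Proof~\ref{proof:main}.

Choose $P\rightarrow R$ as in Proof~\ref{proof:main}. The proof of Corollary~\ref{cor:ambient}, with $K=R\otimes_PR$ and $M=\tau(A(R)^{\geq n})\otimes_{\HH(P/k)}\HH(\Cscr/k)$, gives
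$$\F^n\HP(\Cscr/k)\we\Phi_{\HH(\Cscr/k)}(A(R)^{\geq n}),$$
where the functor on the right is taken over $K=P$. The proofs of (a), (b), and (c) used only this identification and Lemma~\ref{lem:realize}, so they apply without change.\qed
\end{numberedproof}

\section{Lower bounds}\label{sec:sharp}

In each example below, $S$ is a localization of $R$. So, $\F^\star$ is the Hodge filtration on $\dRhat_{S/k}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Choose a closed point at which $R_{\mathrm{red}}$ is smooth of dimension $\delta$, with residue field $k'$ and local parameters $x_1,\ldots,x_\delta\in R$. Let $S=R[(x_1\cdots x_\delta)^{-1}]$. The form $\d\log x_1\wedge\cdots\wedge\d\log x_\delta$, pulled back from the torus, gives a class in $\H^\delta(\F^\delta)$. It is not exact in the continuous de Rham complex of $k'[[x_1,\ldots,x_\delta]][(x_1\cdots x_\delta)^{-1}]$, because its residue is $1$. That complex receives a map from $\F^0$.
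\end{proof}

For (b), we use a Thom--Sebastiani sum of copies of a curve singularity which is not quasihomogeneous. The functionals in the proof are formal expansions of the periods of $e^{-f/b}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $g=x^5+y^5+x^3y^3$, and write $(\alpha)_p=\alpha(\alpha+1)\cdots(\alpha+p-1)$. Define linear maps $U_0,V_0\colon k[x,y]\rightarrow k[b]$ by
$$U_0(x^{5p}y^{5q})=(\tfrac15)_p(\tfrac15)_q\,b^{p+q},\qquad V_0(x^{5p+3}y^{5q+3})=-(\tfrac45)_p(\tfrac45)_q\,b^{p+q+1},$$
and by zero on all other monomials. Set $U(u)=\sum_{s\geq 0}U_0(x^{3s}y^{3s}u)(-b)^{-s}/s!$, and define $V$ from $V_0$ in the same way. For a monomial $u$ of degree $m$, the $s$th term is a multiple of $b^{(m+s)/5}$ in $U(u)$ and of $b^{(m+s-1)/5}$ in $V(u)$. It follows that $U$ and $V$ take values in $k[[b]]$ and that $U(u)\equiv V(u)\equiv u(0)$ modulo $b$. If $\partial$ is $\partial_x$ or $\partial_y$, then
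$$U(u\,\partial g)=b\,U(\partial u),\qquad U(gu)=b(b\partial_b+\tfrac25)U(u),$$
and the same holds for $V$ with $\frac35$ in place of $\frac25$. Indeed, one checks these identities on monomials for $U_0$, $V_0$, and $x^5+y^5$, and then applies the product rule to $ue^{-x^3y^3/b}$.

Put $j=2i$, $P=k[x_1,y_1,\ldots,x_j,y_j]$, and $f=\sum_{l=1}^jg(x_l,y_l)$. Let $\mfrak\subseteq P$ be the ideal of the origin. For $\sigma\subseteq\{1,\ldots,j\}$, let $W_\sigma\colon P\rightarrow k[[b]]$ be the product of $V$ on the pairs of variables in $\sigma$ and $U$ on the others, and let $w_\sigma=(2j+|\sigma|)/5$. Then, $W_\sigma(fu)=b(b\partial_b+w_\sigma)W_\sigma(u)$, and for each partial derivative $\partial$ we have
\begin{equation}\label{eq:period}
W_\sigma(\partial(fu))=b(b\partial_b+w_\sigma+1)W_\sigma(\partial u).
\end{equation}
Writing $[b^j]$ for the coefficient of $b^j$, define
$$\ell(u)=\sum_\sigma\frac{(-1)^{|\sigma|}}{w_\sigma+j}\,[b^j]W_\sigma(u).$$
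This functional has three properties. First, it vanishes on $\mfrak^{6j+1}$, since $W_\sigma$ sends a monomial of degree $m$ to a series of order at least $(m-j)/5$. In particular, it extends to power series. Second,~\eqref{eq:period} gives
$$\ell(\partial(fu))=[b^{j-1}](U-V)^{\otimes j}(\partial u)=0,$$
because $U-V$ is divisible by $b$. Third, $[b^j]W_\sigma(f^j)=(w_\sigma)_j$, and $(w)_j/(w+j)$ is the sum of $(-1)^jj!/(w+j)$ and a polynomial of degree $j-1$. The alternating sum over $\sigma$ is a $j$th finite difference, which kills the polynomial. Hence,
$$\ell(f^j)=(-1)^jj!\sum_{s=0}^j(-1)^s\binom js\frac{5}{7j+s}=\frac{(-1)^j\,5\,(j!)^2}{7j(7j+1)\cdots(8j)}\neq 0.$$

Now, let $I=(f)+\mfrak^{12}$ and $R=P/I$, which has type $(0,12)$. Let $\omega$ be the standard volume form, of degree $4i$. By Example~\ref{ex:adic}, $f^j\omega$ defines a class in $\H^{4i}(\F^{6i}A(P/f))$ and hence in $\H^{4i}(\F^{6i}A(R))$. If it died in $\F^{5i}A(R)$, then it would die in $\F^{5i}\Omega_{P,I}$. In that case, $f^j$ would be a sum of partial derivatives of power series in $I^{i+1}\subseteq(f)+\mfrak^{6j+12}$. The first two properties would give $\ell(f^j)=0$, contradicting the third.
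\end{proof}

For (c), we use a classical example which shows that the Brian\c{c}on--Skoda exponent is sharp.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $a=3d-1$, $f_0=\sum_ix_i^a$, and $f=f_0+(x_1\cdots x_d)^3$, and let $\omega$ be the standard volume form. Let $n\geq d$ and $m=n-d+1$. By Example~\ref{ex:adic}, $f^{n-1}\omega$ defines a class in $\H^d(\F^{n+d-1})$. If it dies in $\F^n$, then $f^{n-1}\omega=\d(f^m\eta)$ for a formal $(d-1)$-form $\eta$ at the origin. Equivalently,
\begin{equation}\label{eq:bs}
f^{d-1}\omega=f\,\d\eta+m\,\d f\wedge\eta.
\end{equation}
We show that~\eqref{eq:bs} has no solution for large $m$.

On formal $i$-forms, consider the operator
$$\nabla_\varepsilon\eta=\varepsilon f\,\d\eta+(1+(d-1-i)\varepsilon)\,\d f\wedge\eta.$$
For $\varepsilon=1/m$ it equals $\varepsilon f^{i+1-n}\d(f^{n-i}\eta)$, so $\nabla_\varepsilon^2=0$ identically in $\varepsilon$. Give an $i$-form whose coefficient is a monomial of degree $r$ the order $r+i+(d-i)a$. The operator $\nabla_\varepsilon$ does not decrease the order. Dividing by the forms of order larger than a fixed large constant, we obtain a bounded complex of finite free $k[\varepsilon]$-modules. At $\varepsilon=0$, its associated graded for the order is a truncation of the Koszul complex of $\d f_0$. So, the fiber at $0$ has cohomology only in degree $d$, with basis the forms $x_1^{r_1}\cdots x_d^{r_d}\omega$ for $r_i\leq a-2=3d-3$. It follows that $\H^d$ is locally free near $\varepsilon=0$.

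From $x_i\partial_if=ax_i^a+3(x_1\cdots x_d)^3$ we get $f\equiv-(x_1\cdots x_d)^3/a$ modulo the Jacobian ideal. Thus, at $\varepsilon=0$, the class of $f^{d-1}\omega$ is a nonzero multiple of the basis element $(x_1\cdots x_d)^{3d-3}\omega$. It is therefore nonzero for all but finitely many $\varepsilon$, as desired.

For large $n$, the nonzero class we have found in $\H^d(\F^n)$ dies in $\F^{n-1}$ by Theorem~\ref{thm:main}(c). So, it is the boundary of a class $z\in\H^{d-1}(\gr^{n-1})$. This boundary lifts to $\F^{n+d-1}$ but, again by Theorem~\ref{thm:main}(c), not to $\F^{n+d}$. Hence, $z$ supports a nonzero differential on the $\E_d$-page.
\end{proof}

\begin{example}\label{ex:fail}
In each of the following cases, with $S=R$, no map $\F^n\rightarrow\F^0$ is nullhomotopic.
\begin{enumerate}
\item[(i)] For the de Rham cohomology of $\bF_p[x]/(x^p)$ over $\bF_p$, the divided power $\gamma_n(x^p)$ is a nonzero closed $0$-form in $\F^n$.
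\item[(ii)] The completed infinitesimal cohomology of $\bF_p[x]$ over $\bF_p$ is the derived limit along Frobenius by~\cite[Thm.~1.3]{gm}. Its $\H^1$ is uncountable, whereas $\H^1(\F^0/\F^n)$ is countable.
\item[(iii)] For the de Rham cohomology of $\bQ$ over $\bQ[x]$, one finds the $x$-adic filtration on $\bQ[[x]]$.
\item[(iv)] For the de Rham cohomology of $\bQ[x_1^{\pm1},x_2^{\pm1},\ldots]$ over $\bQ$, there are nonzero logarithmic classes of every weight.
\item[(v)] For the Hochschild homology of $\bQ[x]/(x^2)$ over $\bQ$, the HKR filtration splits and all of its graded pieces are nonzero.
\end{enumerate}
\end{example}

\end{document}
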